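\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\cO{{\mathcal O}}
\def\pair#1#2{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Legendrian Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg and Manivel proved that the K3 surface resolving a Kummer quartic,
once blown up at twelve suitable points, embeds in $\PP^5$ as a Legendrian
surface of degree $20$. We give a short proof of their theorem. Each fiber of
the map lies on a line in $\PP^7$ through a fixed point of a quadric, and can
be computed directly as a scheme.
\end{abstract}
\maketitle

\section{Introduction}

A subvariety of the projectivization of a complex symplectic vector space is
{\it Legendrian} if its affine tangent spaces are Lagrangian. Smooth
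Legendrian varieties appear in the study of contact Fano manifolds, where they
parametrize the lines through a general point \cite{keb}, and for a long time
very few were known. Bryant showed that every smooth projective curve has a
Legendrian embedding in $\PP^3$ \cite{bryant}. The first inhomogeneous
examples of higher dimension are due to Landsberg and Manivel \cite[\S 4]{LM},
who applied Bryant's construction to Kummer surfaces.

\smallskip
Let $Z\subset\PP^3$ be a {\it Kummer quartic}, that is, a quartic surface
whose singularities are sixteen nodes. Its dual $Z^*$ is also a Kummer
quartic, and the sixteen planes given by the nodes of $Z^*$ are the
{\it tropes} of $Z$ \cite[Chapter 6]{gh}. The conormal variety $Z^{\#}$ is the
closure of the set of pairs formed by a smooth point of $Z$ and its tangent
plane. It is a K3 surface, with two projections
$$\PP^3\supset Z\longleftarrow Z^{\#}\longrightarrow Z^*\subset\check\PP^3.$$
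A plane $H_0$ and a point $p_0$ of $\PP^3$ define hyperplane sections of $Z$
and $Z^*$ respectively, whose pull-backs to $Z^{\#}$ we denote by $C$ and $D$.
When $p_0\in H_0$, choose dual coordinates $x_i$, $y^i$ such that
$H_0=\{x_0=0\}$ and $p_0=[0,0,0,1]$. Up to the order of the coordinates,
Bryant's rational map to $\PP^5$ is
$$\varphi([x],[y])=[x_0y^1,\;x_0y^2,\;x_0y^0-x_3y^3,\;x_2y^3,\;x_1y^3,\;x_0y^3].$$

\begin{theo}[Landsberg--Manivel]\label{main}
Let $Z$ be any Kummer quartic, and let $p_0\in H_0$ be such that:
\begin{enumerate}
\item $p_0$ lies neither on $Z$ nor on a trope,
\item $H_0$ avoids the nodes of $Z$ and does not belong to $Z^*$,
\item $p_0$ lies on no bitangent and no inflectional tangent of the smooth
plane quartic $\Gamma=Z\cap H_0$.
\end{enumerate}
Then $C$ and $D$ intersect transversely in twelve points, and $\varphi$
induces an embedding in $\PP^5$ of the blow-up of $Z^{\#}$ at these points.
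The image $\tilde Z$ is a smooth Legendrian surface of degree $20$.
\end{theo}

These are the general position conditions used in \cite{LM}, where the one on
inflectional tangents is expressed through the second fundamental form. They
hold for a general flag. Indeed, a plane $H_0$ satisfying (2) is not a trope,
so (1) and (3) only remove from it the curve $\Gamma$ and finitely many lines.
The two hyperplane sections can also be chosen independently of each other:

\begin{coro}\label{indep}
For a general pair $(p_0,H_0)\in\PP^3\times\check\PP^3$, the blow-up of
$Z^{\#}$ at the twelve points of $C\cap D$ has a Legendrian embedding of
degree $20$ in $\PP^5$.
\end{coro}

The original proof resolves the indeterminacies of $\varphi$ on the flag
variety. It then checks injectivity and immersivity separately, along each of
three exceptional divisors, using moving frames and local coordinates.

A second approach is due to Buczy\'nski \cite{bu1,bu2}. He joins the two
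points of each pair in $Z^{\#}$ by a line in $\PP^7$, obtains a Legendrian
threefold contained in a quadric, and observes that $\varphi$ amounts to
projecting a hyperplane section of this threefold from a point. He determines
the singular locus of the threefold, and shows by a dimension count on secant
lines that for a general hyperplane the projection is an embedding. This gives
the embeddings of Corollary \ref{indep}, and many other Legendrian varieties.
The hyperplanes needed for Theorem \ref{main} are special, since $p_0\in H_0$
is a closed condition. That they can still be taken general enough is stated
in \cite[\S 3]{bu1} without a separate argument.

\smallskip
We borrow from Buczy\'nski the description of $\varphi$ as a projection, which
is set up in \S 2. Our observation is that the special position is the easy
one: the condition $p_0\in H_0$ puts the center of the projection {\it on} the
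quadric, so the equation of the quadric becomes linear on each fiber. In \S 3
we deduce that the fibers are reduced points, which gives injectivity and
immersivity at once. There is no need to resolve $\varphi$ on the flag
variety, to differentiate it, or to study the singularities or the secants of
the threefold. No result of \cite{LM,bu1,bu2} is used.

\section{Bryant's map as a projection}

Write $\PP^3=\PP W$, $p_0=[p]$ and $H_0=[h]$, with $p\in W$ and $h\in W^*$. Let
$F$ be an equation of $Z$. We denote by $x\in W$ and $y\in W^*$ nowhere
vanishing local lifts of the two projections of $Z^{\#}$. Thus $C$ and $D$
have local equations $\pair hx$ and $\pair yp$. Over the smooth locus of $Z$
the covector $y$ is proportional to $dF(x)$, so on all of $Z^{\#}$ we have
\begin{equation}\label{conormal}
\pair yx=0,\qquad \pair y{dx}=0.
\end{equation}

Recall that $Z^{\#}$, being the graph of the Gauss map, is the blow-up of $Z$
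along the ideal of the partial derivatives of $F$. At a node this is the
maximal ideal. Hence $Z^{\#}$ is the minimal resolution of $Z$, and
$Z^{\#}\to Z$ is an isomorphism away from the nodes. By the biduality theorem
\cite[Chapter 1]{GKZ}, $Z^{\#}$ is also the conormal variety of $Z^*$, so the
same holds for $Z^{\#}\to Z^*$. In particular $C^2=D^2=4$.

\subsection{The twelve points}

\begin{lemm}\label{twelve}
Under the hypotheses of Theorem \ref{main}, the scheme $C\cap D$ projects
isomorphically onto a reduced set $R\subset\Gamma$ of twelve points. A line
through $p_0$ contains at most one of them.
\end{lemm}

\begin{proof}
By (2), $C$ projects isomorphically onto $\Gamma$. This identifies $C\cap D$
with the intersection $R$ of $\Gamma$ and its polar cubic $\partial_pF=0$,
whose points are those where the tangent to $\Gamma$ passes through $p_0$. The
last claim follows, since $p_0$ is on no bitangent.

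Take affine coordinates $(\xi,\eta)$ on $H_0$ centered at a point of $R$, with
$p_0$ at infinity on the $\xi$-axis. Locally $\Gamma$ is a graph
$\eta=g(\xi)$, on which $R$ is defined by $g'(\xi)=0$. Since $p_0$ is on no
inflectional tangent, $g''(0)\neq 0$. So $R$ is finite and reduced, and has
$4\cdot 3=12$ points by B\'ezout's theorem.
\end{proof}

In particular $C$ and $D$ are transverse, and $C\cdot D=12$.

\subsection{The blow-up}\label{blowup}

Endow $V=W\oplus W^*$ with the symplectic form
$$\omega\big((u,w),(u',w')\big)=\pair w{u'}-\pair{w'}u,$$
and let $v=(p,h)$. Then $v^{\perp}=\{(u,w)\mid \pair hu=\pair wp\}$, and
$\omega$ induces a symplectic form on the six-dimensional space
$v^{\perp}/\CC v$. Consider the subscheme
$$S=\big\{\big(([x],[y]),[u,w]\big)\mid u\wedge x=0,\ w\wedge y=0\big\}
\subset Z^{\#}\times\PP(v^{\perp}).$$
Writing $(u,w)=(ax,by)$, we see that locally over $Z^{\#}$ it is defined in
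$Z^{\#}\times\PP^1$ by the single equation
$$a\pair hx=b\pair yp.$$
As $C$ and $D$ are transverse, this is the usual equation of the blow-up of
$C\cap D$. So $S$ is the smooth surface we want to embed. Moreover
$(\pair yp,\pair hx)=e\cdot(a,b)$, where $e$ is a local equation of the
exceptional divisor $E=E_1+\cdots+E_{12}$. Therefore
\begin{equation}\label{sections}
\big(\pair yp\,x,\ \pair hx\,y\big)=e\cdot(u,w).
\end{equation}

Since $p_0\notin Z$, we have $[u,w]\neq[v]$ at every point of $S$. Projection
from $[v]$ thus defines a morphism
$$f:S\longrightarrow\PP(v^{\perp}/\CC v)=\PP^5.$$
For $p_0\in H_0$ this morphism extends $\varphi$. Indeed, in the coordinates
of the introduction, the forms $w^1,w^2,w^0-u_3,u_2,u_1,u_0$ are coordinates
on $v^{\perp}/\CC v$. Their values on the left hand side $(y^3x,x_0y)$ of
\eqref{sections} are the six components of $\varphi$.

\section{The Legendrian embedding}

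\subsection{The fibers}

\begin{prop}\label{fibers}
Under the hypotheses of Theorem \ref{main}, every nonempty scheme-theoretic
fiber of $f$ is a single reduced point.
\end{prop}

\begin{proof}
Fix a point of $S$, with second component $[u,w]$. Then $\pair wu=0$, and we
let $c=\pair hu=\pair wp$. The fiber through $[u,w]$ of the projection from
$[v]$ is the affine line of points $[u+tp,w+th]$, $t\in\CC$. The corresponding
fiber $\Phi$ of $f$ is therefore the subscheme of $Z^{\#}\times\CC$ defined by
$$(u+tp)\wedge x=0,\qquad (w+th)\wedge y=0.$$

Suppose first that $w=0$. Since $H_0\notin Z^*$, the bivector $h\wedge y$
vanishes nowhere on $Z^{\#}$, and the second equation is equivalent to $t=0$.
So $\Phi$ is the fiber of $Z^{\#}\to Z$ over $[u]$. But $\pair hu=c=0$, so
$[u]$ lies in $H_0$ and is not a node. Hence $\Phi$ is a reduced point. The
case $u=0$ is symmetric, using that $p_0$ lies neither on $Z$ nor on a trope.

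Now suppose that $u$ and $w$ are both nonzero. Then $[u]\in Z$ differs from
$[p]$, and $[w]\in Z^*$ differs from $[h]$, so $u+tp$ and $w+th$ never vanish.
Our equations identify $\Phi$ with the scheme-theoretic preimage of $Z^{\#}$
under
$$\gamma:\CC\to\PP^3\times\check\PP^3,\qquad \gamma(t)=([u+tp],[w+th]).$$
Since $\pair hp=0$, the relation $\pair yx=0$ gives on $\Phi$ the equation
$$0=\pair{w+th}{u+tp}=2ct.$$
If $c\neq 0$, then $\Phi$ is the reduced point $t=0$. If $c=0$, then
$\pair h{u+tp}$ and $\pair{w+th}p$ vanish identically, so $\gamma$ maps $\Phi$
into the scheme $C\cap D$. Thus $t\mapsto[u+tp]$ embeds $\Phi$ in the
intersection of $R$ with a line through $p_0$. By Lemma \ref{twelve}, $\Phi$
is again a reduced point.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{conclusion}

By Proposition \ref{fibers}, $f$ is injective on points and on tangent
vectors. Since $S$ is projective, $f$ is a closed embedding.

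The affine cone over $\tilde Z=f(S)$ is locally parametrized by
$(u,w)=(ax,by)$ modulo $v$. Along this parametrization, the relations
\eqref{conormal} give
$$\pair w{du}=b\pair yx\,da+ab\pair y{dx}=0.$$
Hence $\omega=d\pair w{du}$ pulls back to zero. The affine tangent spaces of
$\tilde Z$ are thus isotropic in $v^{\perp}/\CC v$. They have dimension three,
so $\tilde Z$ is Legendrian.

Finally, the left hand side of \eqref{sections} has bidegree $(1,1)$ in
$(x,y)$, so $f^*\cO(1)=\cO_S(C+D-E)$, where $C$ and $D$ are pulled back to
$S$. We get
$$\deg\tilde Z=C^2+2\,C\cdot D+D^2+E^2=4+24+4-12=20,$$
which completes the proof.\qed

\subsection{Independent hyperplane sections}

To remove the incidence condition we use that being an embedding is an open
property. Precisely, let $U$ be a variety and consider a $U$-morphism between
two proper $U$-schemes. If it is a closed embedding on the fiber over a point
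of $U$, then it is a closed embedding over a neighborhood of that point
\cite[4.6.7(i)]{ega}.

\begin{proof}[Proof of Corollary \ref{indep}]
Let $U\subset V$ be the open set of vectors $v=(p,h)$, with $p$ and $h$
nonzero, such that $[p]\notin Z$ and $C$, $D$ are transverse. They then meet
in $C\cdot D=12$ points. The construction of $S$ and $f$ in \S\ref{blowup}
applies to every $v\in U$. As $v$ varies, it gives a $U$-morphism from a closed
subscheme of $U\times Z^{\#}\times\PP V$ to the projective bundle with fibers
$\PP(v^{\perp}/\CC v)$. By Theorem \ref{main}, $f$ is a closed embedding for
some $v\in U$, hence for general $v$. The computations of $\pair w{du}$ and of
the degree in \S\ref{conclusion} do not involve the condition $\pair hp=0$, so
the image is Legendrian of degree $20$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bryant} R. Bryant, {\it Conformal and minimal immersions of compact
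surfaces into the $4$-sphere}, J. Differential Geom. {\bf 17} (1982), 455--473.

\bibitem{bu1} J. Buczy\'nski, {\it Hyperplane sections of Legendrian
subvarieties}, arXiv:math/0701590.

\bibitem{bu2} J. Buczy\'nski, {\it Algebraic Legendrian varieties},
arXiv:0805.3848.

\bibitem{GKZ} I.M. Gelfand, M.M. Kapranov, A.V. Zelevinsky, {\it Discriminants,
resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{gh} P. Griffiths, J. Harris, {\it Principles of algebraic geometry},
Wiley, 1978.

\bibitem{ega} A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique
III, premi\`ere partie}, Publ. Math. IH\'ES {\bf 11} (1961).

\bibitem{keb} S. Kebekus, {\it Lines on complex contact manifolds II}, Compos.
Math. {\bf 141} (2005), 227--252.

\bibitem{LM} J.M. Landsberg, L. Manivel, {\it Legendrian varieties}, Asian J.
Math. {\bf 11} (2007), 341--359; arXiv:math/0407279.

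\end{thebibliography}

\end{document}
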